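# Clique Has Sherali-Adams Coefficient Size $n^{D/8}$ on Average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a random $k$-partite graph with blocks of size $n$ and edge probability $n^{-2/D}$. We prove that the least coefficient size of a Sherali-Adams refutation of the $k$-clique formula over $G$ is $n^{(1/8+o(1))D}$ whenever $D\to\infty$ and $D+3\le k\le n^{o(1)}$. This is the square root of the cost of exhaustive search. The previous lower bound was $n^{\Omega(D)}$, for $D\le 2\log n$ and $k\le n^{1/66}$. We also extend that bound to all $k\le n^{1-\varepsilon}$, and show that at edge probability $1/2$ it is false for $k\ge n\log^3 n$.

## 1 Introduction

How much work does it take to certify that a random graph has no large clique? Consider $k$ blocks of $n$ vertices, where vertices in different blocks are adjacent with probability $p=n^{-2/D}$. For $k\ge D+3$ it is unlikely that a clique meets every block. Exhaustive search certifies this by listing the cliques on the first $i$ blocks for $i=1,2,\dots$. The lists are longest near $i=D/2$, where they have $n^{D/4+O(1)}$ entries. For cliques of constant size, Rossman [14, 15] proved lower bounds with this exponent for bounded-depth and monotone circuits.

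In proof complexity, average-case bounds of the form $n^{\Omega(D)}$ hold for tree-like and regular resolution [5, 3]. Sum-of-Squares needs large degree for cliques of size up to roughly the square root of the number of vertices [4], which here means $k\le n^{1-\varepsilon}$.

The closest work to ours is by de Rezende, Potechin and Risse [10]. They proved that Sherali-Adams needs coefficient size $n^{\Omega(D)}$ if $D\le 2\log n$ and $k\le n^{1/66}$, with a small unspecified constant in the exponent. Their method was later applied to tree-like semantic systems [9]. There are also recent bounds for resolution in the worst case [2] and for the binary encoding [8]. None of these determines the exponent for Sherali-Adams, or the range of $k$ in which the formula stays this hard.

### 1.1 Our Results

We determine the exponent.

**Theorem 1.1 (Informal).** If $D\to\infty$ and $D+3\le k\le n^{o(1)}$, then the least Sherali-Adams coefficient size of the $k$-clique formula is asymptotically almost surely $n^{(1/8+o(1))D}$.

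For $p=1/2$ this is $n^{(1/4+o(1))\log n}$. The upper bound is a Nullstellensatz refutation, so the theorem holds for that system as well. The theorem also covers dense graphs with $D=\omega(\log n)$, a case left open in [10].

Our second result locates the clique size at which the bound $n^{\Omega(D)}$ ends.

**Theorem 1.2 (Informal).** For $D\le 2\log n$, coefficient size $n^{\Omega(D)}$ is necessary for all $k\le n^{1-\varepsilon}$. For $p=1/2$ and $k\ge n\log^3n$, coefficient size $n^{o(D)}$ suffices.

As in [10], the lower bounds imply size lower bounds for refutations with polynomially bounded coefficients. We do not prove a bound on the number of monomials when coefficients are unrestricted.

### 1.2 Organization

Section 2 fixes notation. Section 3 states the theorems and reduces the main lower bound to two lemmas. Section 4 partitions pattern graphs into cells, and Sections 5 and 6 prove the two lemmas. The properties of random graphs needed in Section 6 are verified in Section 7. Section 8 treats large $k$, Section 9 gives the upper bounds, and Section 10 lists open problems.

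## 2 Preliminaries

Logarithms are base 2 unless written $\ln$. We abbreviate "asymptotically almost surely" to a.a.s.

### 2.1 Sherali-Adams and the Clique Formula

A graph $G\sim\mathcal G(n,k,p)$ has blocks $V_1,\dots,V_k$ of size $n$. Pairs in different blocks are edges independently with probability $p$. Throughout, $p=n^{-2/D}$.

The clique formula has variables $x_v,\bar x_v$. With $y_i=\sum_{v\in V_i}x_v$, its axioms are $y_i-1=0$ for each block and $x_ux_v=0$ for each non-edge between blocks. A *Sherali-Adams refutation* is an identity
$$\sum_i g_iP_i+f_0\equiv-1$$
modulo $x_v^2=x_v$ and $x_v+\bar x_v=1$, where the $P_i$ are axioms and $f_0$ has non-negative coefficients. It is a *Nullstellensatz refutation* if $f_0=0$. Its *coefficient size* is the sum of the magnitudes of the coefficients on the left, expanded without cancellation. Let $\operatorname{cs}(G)$ be the least coefficient size of a Sherali-Adams refutation.

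A *tuple* is a set of vertices in distinct blocks. It is *full* if it meets every block under consideration, and $\Omega$ is the set of full tuples. We write $N(K)$ for the common neighborhood of a tuple $K$.

A *rectangle* is a product $Q=\prod Q_i$ with $Q_i\subseteq V_i$. It is an *axiom rectangle* if all its tuples contain one fixed non-edge. We write $Q[K]$ for the set of its tuples that contain $K$, and $Q-W$ for those that avoid the vertex set $W$. For a function $X$ on $\Omega$ and $\mathcal T\subseteq\Omega$, put
$$X(\mathcal T)=\mathbb E_{t\in\Omega}[X(t)1_{\mathcal T}(t)],\qquad \operatorname{vol}(\mathcal T)=|\mathcal T|/|\Omega|.$$

**Proposition 2.1 ([10], see also [13]).** Suppose that $\mu(\Omega)\ge1/5$, that $\mu(Q)\ge-\delta$ for all rectangles, and that $|\mu(Q)|\le\delta$ for all axiom rectangles. Then $\operatorname{cs}(G)\ge1/(5\delta)$.

*Proof.* Evaluate a refutation at the indicator vector of $t$, multiply by $\mu(t)$ and average. Block axioms vanish. Monomials become rectangles, and monomial multiples of edge axioms become axiom rectangles. ∎

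The same proof applies to the non-partite formula with the axiom $\sum_v x_v=k$, so our lower bounds hold for it too.

For functions $f_c$ on the blocks, let $\langle X,f\rangle=\mathbb E_tX(t)\prod_cf_c(t_c)$. Let $\|X\|_\square$ be the maximum of $|\langle X,f\rangle|$ subject to $|f_c|\le1$ for all $c$. Let $\|X\|_b\ge\|X\|_\square$ be the same maximum with the condition on block $b$ relaxed to $\mathbb Ef_b^2\le1$. Finally, let $\operatorname{neg}(X)=\max_Q(-X(Q))\ge0$, the maximum being over rectangles.

### 2.2 Pattern Graphs

Put $A(u,v)=1[uv\in G]/p$ and $\chi=A-1$. Then $\mathbb E\chi=0$ and $|\chi|\le1/p$. A *pattern* is a graph $H$ on the set of blocks, identified with its edge set. Define $A_H(t)=\prod_{ab\in H}A(t_a,t_b)$, and define $\chi_H$ in the same way.

Let $\tau(H)$ be twice the fractional matching number of $H$. By half-integrality, it is the largest number of vertices covered by vertex-disjoint edges and cycles. We use three standard consequences.

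- $\tau(H-a)\le\tau(H)\le\tau(H-a)+2$.
- $H$ has a matching with at least $\tau(H)/3$ edges, and a vertex cover of size at most $\tau(H)$.
- Vertex-disjoint paths in $H$ have at most $\tau(H)$ edges in total.

### 2.3 A Moment Bound

The next lemma is a weighted form of the encoding argument in [10], which builds on [1].

**Lemma 2.2.** Let $\mathcal E_1,\dots,\mathcal E_d$ be disjoint sets of potential edges, and let $w$ be a fixed real function on their product. For $I\subseteq[d]$, let $w_I$ be the largest sum of $|w(b)|$ over all $b$ with prescribed coordinates in $I$. For even $\ell$ and $0<\zeta<1$, with probability at least $1-2^{-\ell}$,
$$\Big|\sum_bw(b)\prod_i\chi(b_i)\Big|\le2(\zeta/p)^d\sum_I(\ell/\zeta^2)^{|I|}w_I .$$

*Proof.* Expand the $\ell$th moment as a sum over $(b^1,\dots,b^\ell)$. The expected product of the characters has magnitude at most $p^{-d\ell}$. It is zero if some potential edge occurs exactly once.

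Let $I_x$ be the set of coordinates in which $b^x$ repeats an earlier entry. A nonzero term has $\sum_x|I_x|\ge d\ell/2$, and hence $\prod_x\zeta^{d-2|I_x|}\ge1$. For fixed earlier entries,
$$\sum_{b^x}|w(b^x)|\,\zeta^{d-2|I_x|}\le\zeta^d\sum_I(\ell/\zeta^2)^{|I|}w_I.$$
Multiply these $\ell$ bounds and apply Markov's inequality. ∎

## 3 Main Theorems and Proof Overview

In both theorems $G\sim\mathcal G(n,k,n^{-2/D})$.

**Theorem 3.1 (Main theorem).** For every $\varepsilon>0$ there is a $\gamma>0$ such that if $D\ge1/\gamma$ and $D+3\le k\le n^\gamma$, then a.a.s.
$$n^{(1/8-\varepsilon)D}\le\operatorname{cs}(G)\le n^{(1/8+\varepsilon)D}.$$

**Theorem 3.2.**

(a) For every $\varepsilon>0$ there is a $c>0$ such that if $D\le2\log n$ and $k\le n^{1-\varepsilon}$, then a.a.s. $\operatorname{cs}(G)\ge n^{cD}$.

(b) If $D=2\log n$ and $k\ge n\log^3n$, then a.a.s. $\operatorname{cs}(G)\le n^{O(\log n/\log\log n)}$.

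### 3.1 The Pseudo-Measure

The sum of all $\chi_H$ is a multiple of the indicator that $t$ is a clique. Following [4, 10], we truncate this sum. For a set $S$ of blocks let
$$\mu_r^S=\sum_{H\text{ on }S,\ \tau(H)\le r}\chi_H .$$
We omit $S$ when it is clear. The truncation in [10] is by vertex cover. Truncating by matching number is suggested there, but a suitable partition of the patterns was missing. For the fractional matching number, linear programming supplies one.

To bound the measure of axioms we expose the graph along paths of the pattern. A step taken inside a common neighborhood of $i$ vertices gains a factor of about $(np^i)^{-1/2}$. The product of these factors over $i<D/2$ is about $n^{-D/8}$.

This rate also lets us discard about $\sqrt n$ vertices from a rectangle and handle them by induction. What remains has well-behaved common neighborhoods for tuples of up to about $D/4$ vertices. We show that irregularities beyond that depth have total mass at most about $n^{-D/8}$.

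### 3.2 Parameters and the Two Main Lemmas

From here through Section 7, $\varepsilon$ is a sufficiently small constant, $\gamma=\varepsilon^3$, and $n$ is large. Constants in $O(\cdot)$ are absolute. Put
$$\Lambda=n^{2\gamma},\quad q=\ln n,\quad j=\lfloor(1/2-8\varepsilon)D\rfloor,\quad m_r=\lceil n^{14\varepsilon}p^{-r-1}\rceil .$$
Then $k^2\le\Lambda$, $1/p\le\Lambda$ and $m_j\le n$. The norm $\|\cdot\|_{L^q}$ is taken over the random graph. A maximum over at most $n^2$ random variables increases this norm by a factor of at most $e^2$.

In both lemmas $1\le r\le j$, and $S$ consists of at most $k$ blocks of size $m_r$. Write $A_a=\prod_{b\in S-a}A_{ab}$.

**Lemma 3.3 (Planting).** For $a\in S$, the random variable $\eta_a=\|\mu_r^S-A_a\mu_{r-1}^{S-a}\|_\square$ satisfies $\|\eta_a\|_{L^q}\le\Lambda^{O(r)}p^{r^2/4}$.

**Lemma 3.4 (Non-negativity).** There is a random variable $\xi$ with $\|\xi\|_{L^q}\le n^{O(\varepsilon D)}p^{r^2/4}$ such that $\operatorname{neg}(\mu_r^S)\le\xi$ and $\mu_r^S(\Omega)\ge1/4-\xi$.

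*Proof of the lower bound in Theorem 3.1.* Keep $m_j$ vertices in each block and set $x_v=0$ for the others. If an axiom rectangle has an endpoint of its non-edge in block $a$, then $A_a$ vanishes on it. Its measure under $\mu_j$ therefore has magnitude at most $\eta_a$.

By Markov's inequality, Proposition 2.1 a.a.s. applies to $\mu_j$ with
$$\delta=n^{O(\varepsilon D)}p^{j^2/4}=n^{-(1/8-O(\varepsilon))D}.$$
Rescaling $\varepsilon$ gives the bound. ∎

## 4 Cells

For disjoint patterns $F$ and $E$, the *cell* $(F,E)$ is $\{H:F\subseteq H\subseteq F\cup E\}$. The edges of $F$ are *forced*. The characters of a cell sum to $\chi_FA_E$. A cell has *level* $\tau$ if all its members satisfy $\tau(H)=\tau$.

A nonempty intersection of cells is a cell. Disjoint cells have different sets $F$, so there are at most $k^{2i}$ disjoint cells with at most $i$ forced edges.

Our first partition is in the spirit of the interval partitions associated with LP-type problems [6].

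**Lemma 4.1.** The patterns on $S$ can be partitioned into cells, each of which has some level $\tau$ and at most $\tau$ forced edges.

*Proof.* Choose numbers $w_{ab}\in[2,2+1/k]$ that are linearly independent over $\mathbb Q$. Given $H$, minimize $\sum_a z_a$ subject to $z\ge0$ and $z_a+z_b\ge w_{ab}$ for $ab\in H$. The optimum has integer part $\tau(H)$. Let $z$ be the lexicographically least optimal solution. Let $F$ consist of the edges of $H$ that are tight at $z$, and let $E$ consist of all pairs with $z_a+z_b>w_{ab}$.

The cell $(F,E)$ contains $H$, and $z$ is feasible for each member $H'$. If $H'$ had a better solution, or an equally good and lexicographically smaller one, then a small step towards it would be feasible for $H$. This contradicts the choice of $z$. So every member gives the same $z$ and the same cell. Thus the cells form a partition, and $\tau$ is constant on each.

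The numbers $w_e$ with $e\in F$ lie in the rational span of the coordinates of $z$, so $|F|\le|\operatorname{supp}z|$. An optimal dual solution is a fractional matching of $H$, and it saturates $\operatorname{supp}z$ by complementary slackness. Hence $|\operatorname{supp}z|\le\tau(H)$. ∎

**Definition 4.2.** A cell $(F,E)$ of level $\tau$ is a *path cell* if $F$ contains vertex-disjoint paths $P_1,\dots,P_l$, each with at least one edge, such that:

1. the paths cover at least $\tau$ vertices;
2. all neighbors in $F\cup E$ of the two ends of $P_i$ lie in $P_1\cup\dots\cup P_i$;
3. the uncovered vertices are independent in $F\cup E$.

**Lemma 4.3.** A cell of level $\tau$ can be partitioned into path cells, each with at most $\tau$ additional forced edges.

*Proof.* Fix vertex-disjoint edges and cycles in $F$ that cover $\tau$ vertices, and call them *pieces*. Every other vertex is a trivial piece. Each piece has a Hamiltonian path starting at any prescribed vertex.

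Given $H$ in the cell, build paths by querying pairs in a fixed order. Start a path with an unused nontrivial piece. If none is left, search for an edge between unused vertices, and stop if there is none. While an end of the current path has an unused neighbor, extend the path to that neighbor and through its piece.

Every positive answer contributes a path edge, so there are at most $\tau$ positive answers. The patterns that give the same sequence of answers form a path cell. ∎

## 5 Edge Axioms Have Small Measure

A linear combination $X$ of characters on a set $T$ of blocks can be evaluated on blocks of any size. For $R\subseteq T$ and a vertex $u$ outside these blocks, put $A_{u,R}(t)=\prod_{c\in R}A(u,t_c)$.

**Lemma 5.1.** Let $1\le d\le j$. The $L^q$ norm of $\operatorname{neg}(A_{u,R}X)$ on blocks of size $m_d$ is at most twice that of $\operatorname{neg}(X)$ on blocks of size $m_{d-1}$. For $b\in T\setminus R$, the same holds for $\|\cdot\|_b$ with the factor $4/p$.

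*Proof.* Condition on the edges at $u$. For $c\in R$, let $U_c=N(u)\cap V_c$, enlarged to size $m_{d-1}$ if it is smaller. For the other blocks let $U_c=V_c$. Set the test functions to zero on the added vertices. Then $\langle A_{u,R}X,f\rangle$ equals
$$\Pi=\prod_{c\in R}\frac{|U_c|}{pm_d}$$
times the average of $\langle X,f\rangle$ over all choices of $m_{d-1}$-element subsets of the $U_c$.

Each such choice induces a random graph with blocks of size $m_{d-1}$. Passing to a subset increases $(\mathbb Ef_b^2)^{1/2}$ by a factor of at most $2/p$. The factors of $\Pi$ are independent, and each has $L^q$ norm $1+O(\sqrt{q/m_d}/p)\le1+1/(2k)$. Thus $\|\Pi\|_{L^q}\le2$, and Minkowski's inequality finishes the proof. ∎

**Lemma 5.2.** Let $(F,E)$ be a path cell of level $1\le\tau\le r+1$ with $|F|\le3\tau$. On blocks of size $m_r$, the $L^q$ norm of $\|\chi_FA_E\|_\square$ is at most $\Lambda^{O(\tau)}p^{\tau^2/4}$.

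*Proof.* Order the blocks along $P_1,\dots,P_l$, with the uncovered blocks last. Let $X_a$ be the product of those factors of $\chi_FA_E$ that involve only $a$ and later blocks. Let $\Phi(a,d)$ be the $L^q$ norm of $\|X_a\|_a$ on blocks of size $m=m_d$.

Suppose that $b$ follows $a$ on a path. Let $X_{a,u}$ be $X_a$ with $t_a=u$ and with the factor $\chi_{ab}$ removed. Put $R=\max_u\|X_{a,u}\|_b$. Condition on all edges except those between $V_a$ and $V_b$. This fixes $R$, and
$$\langle X_a,f\rangle=m^{-2}\sum_{u,v}f_a(u)\chi(u,v)Y_f(u,v),\qquad \mathbb E_vY_f(u,v)^2\le R^2\ \text{ for all }u.$$
For fixed $f$ this sum is subgaussian with parameter $R/(pm)$, by Hoeffding's inequality.

At the loss of a factor 2, we may take $f_a$ from a net of size $5^m$, and we may take the other $f_c$ to be $\pm1$-valued. The maximum over these $e^{O(km)}$ choices has conditional $L^q$ norm $O(p^{-1}\sqrt{k/m}\,R)$. Therefore
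$$\Phi(a,d)\le\Lambda^{O(1)}m_d^{-1/2}\|R\|_{L^q}.$$

There are three kinds of path vertices. In each case $b$ denotes the next block.

- *Interior vertices.* Write $\chi=A-1$ on the forced edges at $a$ and apply Lemma 5.1. This gives
$$\Phi(a,d)\le\Lambda^{O(1)}2^{\deg_F(a)}m_d^{-1/2}\,\Phi(b,d-1).$$
- *The first vertex of a path with $i$ edges.* It has at most $i$ later neighbors. Absorbing their factors into the test functions gives
$$\Phi(a,d)\le\Lambda^{O(1)}p^{-i}m_d^{-1/2}\,\Phi(b,d).$$
- *The last vertex of a path.* It has no later neighbor, so $\Phi(a,d)\le\Phi(b,d)$.

After the last path the remaining function is the constant 1.

Let $g$ be the number of interior vertices. The paths have $g+l\le\tau$ edges and $g+2l\ge\tau$ vertices. In particular $g\le r$, so all the sizes used are defined. Since $m_{r-i}\ge p^{-(\tau-i)}$, the final bound is $\Lambda^{O(\tau)}p^{x/2}$, where
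$$x=\sum_{i<g}(\tau-i)+l(\tau-g)\ge g\tau-\frac{g^2}2+\frac{(\tau-g)^2}2=\frac{\tau^2}2.\qquad∎$$

*Proof of Lemma 3.3.* The coefficient of $\chi_H$ in the difference is
$$1[\tau(H)\le r]-1[\tau(H-a)\le r-1].$$
It vanishes unless $\tau(H)\in\{r,r+1\}$. Intersect the partitions of Lemma 4.1 for $H$ and for $H-a$, and refine the result by Lemma 4.3. The difference is then a signed sum over at most $k^{6(r+1)}$ path cells, and Lemma 5.2 applies to each. ∎

## 6 Rectangles Are Almost Non-Negative

Fix $r$ and $S$ as in Lemma 3.4, and put
$$m=m_r,\quad h=\lceil r/2\rceil,\quad h^*=h+\lfloor2\varepsilon D\rfloor,\quad s=n^{6\varepsilon}\sqrt m .$$
Then $p^{-h^*}\le\sqrt m$ and $s/m\le n^{-\varepsilon}p^{r/2}$.

### 6.1 Tame Graphs

Let $L_0=\lceil\sqrt m\rceil$. A *thin constraint* is one of the following:

- a set of at most $L_0$ allowed vertices in one block;
- a set of at most $L_0^2$ allowed pairs between two blocks, with maximum degree at most $L_0$.

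A *test* is a rectangle intersected with thin constraints on disjoint sets of blocks. Its *width* is the number of constrained blocks.

**Definition 6.1.** A graph is *tame* if it has the following properties.

**(T1)** Let $\mathcal K$ and $\mathcal M$ be families of disjoint tuples of sizes $a$ and $b$, with no block meeting both families. Suppose each has at least $\lambda_{a,b}=\lceil\Lambda^4p^{-ab}\rceil$ members. Then at most a $(1+1/k)p^{ab}$ fraction of the pairs in $\mathcal K\times\mathcal M$ are completely joined.

**(T2)** For every test $\mathcal T$, pattern $E$ and edge $e\in E$, there is a set $B$ of at most $\Lambda^6m$ pairs between the blocks of $e$ such that
$$A_E(\mathcal T)\le(1+k^{-2})A_{E-e}(\mathcal T)+A_E(\{t\in\mathcal T:t_e\in B\}).$$

**(T3)** If $\mathcal T$ has width $h$ or $h+1$ and $E$ has a vertex cover of size at most $r$, then $A_E(\mathcal T)\le n^{O(\varepsilon D)}p^{r^2/4}$.

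**(T4)** Let $(F,E)$ be a cell of Lemma 4.1 of level $1\le\tau\le r$, and let $d=\lceil\varepsilon\tau\rceil$. For every rectangle $Q$,
$$|(\chi_FA_E)(Q)|\le\Lambda^{O(\tau)}n^{-\varepsilon d}\max_{|K|\le2d,\ E'\subseteq F\cup E}(n^\varepsilon\sqrt m)^{|K|}A_{E'}(Q[K]).$$

**Lemma 6.2.** The random graph is tame except with probability $e^{-\Lambda^2}$.

We postpone the proof to Section 7.

### 6.2 Regular Rectangles

A rectangle $Q$ is *regular* if all its sides have size at least $s/2$ and
$$|Q_i\cap N(K)|\le(1+2/k)p^{|K|}|Q_i|$$
for every tuple $K$ of at most $h^*$ vertices of $Q$ outside block $i$. The next lemma is a version of the error set argument of [10].

**Lemma 6.3.** In a tame graph, every rectangle $Q$ has a set $W$ of at most $s$ vertices such that $Q-W$ is empty or regular.

*Proof.* If a side has fewer than $s$ vertices, let $W$ be that side. Otherwise, for each $i$ and each $1\le a\le h^*$, take a maximal disjoint family of $a$-tuples $K$ with
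$$|Q_i\cap N(K)|>(1+1/k)p^a|Q_i|.$$
By (T1) the family has fewer than $\lambda_{a,1}\le2\Lambda^4\sqrt m$ members. Let $W$ be the union of all these tuples. Then $|W|\le s/(2k)$, and every violating tuple meets $W$. Each side loses at most a $1/(2k)$ fraction of its vertices, so $Q-W$ is regular. ∎

Regularity directly controls only patterns with small vertex covers. We reach the others by deleting edges one at a time, in the manner of Kim and Vu [11].

**Lemma 6.4.** Let the graph be tame and $Q$ regular. Let $E$ have a vertex cover of size at most $\tau$, where $1\le\tau\le r$, and let $|K|\le\lfloor2\varepsilon D\rfloor$. Then
$$A_E(Q[K])\le\Lambda^{O(\tau)}\operatorname{vol}(Q)(n^\varepsilon\sqrt m)^{-|K|}+n^{O(\varepsilon D)}p^{r^2/4}.$$

*Proof.* We may assume that $K$ consists of vertices of $Q$. First suppose that the cover has size at most $h$. Order the blocks with those of $K$ first, then the cover, then the rest. Each block outside $K$ has at most $h^*$ earlier neighbors, so regularity gives
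$$A_E(Q[K])\le e^2\operatorname{vol}(Q)\,(2p^{-|K|}/s)^{|K|}\le e^2\operatorname{vol}(Q)(n^\varepsilon\sqrt m)^{-|K|}.\tag{6.1}$$

Now suppose that $\tau>h$. A set $B$ as in (T2) is covered by $O(\Lambda^6)$ thin constraints. To see this, split $B$ into parts of at most $L_0^2$ pairs. In each part, fewer than $L_0$ vertices on either side have degree above $L_0$, and the pairs avoiding these vertices form a thin constraint.

Let $\mathcal T\subseteq Q[K]$ be a test of width less than $h$. Apply (T2) successively to all edges of $E$ between unconstrained blocks. This gives
$$A_E(\mathcal T)\le e\,A_{E_0}(\mathcal T)+\Lambda^{O(1)}\max A_{E'}(\mathcal T').$$
Here $E_0$ is covered by the constrained blocks, so (6.1) bounds the first term. The maximum is over $E'\subseteq E$ and over tests $\mathcal T'\subseteq\mathcal T$ whose width is larger by one or two.

Iterate, starting from $Q[K]$. After at most $h$ rounds the width is $h$ or $h+1$, and (T3) applies. The total loss is $\Lambda^{O(h)}\le\Lambda^{O(\tau)}$. ∎

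**Corollary 6.5.** In a tame graph, every regular rectangle satisfies
$$\mu_r(Q)\ge\operatorname{vol}(Q)/2-n^{O(\varepsilon D)}p^{r^2/4}.$$

*Proof.* The empty pattern contributes $\operatorname{vol}(Q)$. In (T4) we have $2d\le\lfloor2\varepsilon D\rfloor$, and $F\cup E$ has a vertex cover of size at most $\tau$. By Lemma 6.4, a cell of level $\tau\ge1$ therefore contributes at most
$$\Lambda^{O(\tau)}n^{-\varepsilon^2\tau}\operatorname{vol}(Q)+n^{O(\varepsilon D)}p^{r^2/4}$$
in magnitude. Sum over the at most $k^{2\tau}$ cells of each level, recalling that $\Lambda=n^{2\varepsilon^3}$. ∎

### 6.3 Proof of Lemma 3.4

Let $\nu_r$ be the largest $L^q$ norm of $\operatorname{neg}(\mu_r^S)$ over all $S$ with at most $k$ blocks of size $m_r$. Then $\nu_0=0$.

Let $\xi_0\ge0$ be least such that every rectangle $Q$ has a set $W$ with $|W|\le s$ and
$$\mu_r(Q-W)\ge\operatorname{vol}(Q-W)/2-\xi_0.$$
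We always have $\xi_0\le2(2/p)^{k^2}$. Lemmas 6.2 and 6.3 and Corollary 6.5 thus give $\|\xi_0\|_{L^q}\le n^{O(\varepsilon D)}p^{r^2/4}$.

Partition the tuples of $Q$ that meet $W$ according to the first block $a$ in which they do so. Each part is a rectangle. On it, replace $\mu_r^S$ by $A_a\mu_{r-1}^{S-a}$ and fix the vertex $u$ of block $a$. We obtain $\mu_r(Q)\ge\operatorname{vol}(Q-W)/2-\xi$, where
$$\xi=\xi_0+\sum_a\eta_a+\frac sm\max_{a,\ u\in V_a}\operatorname{neg}\big(A_{u,S-a}\,\mu_{r-1}^{S-a}\big).$$
In particular $\operatorname{neg}(\mu_r)\le\xi$ and $\mu_r(\Omega)\ge1/4-\xi$.

By Lemmas 3.3 and 5.1 there is an absolute constant $C$ such that
$$\|\xi\|_{L^q}\le n^{C\varepsilon D}p^{r^2/4}+\tfrac12p^{r/2}\nu_{r-1}.$$
Since $r/2+(r-1)^2/4\ge r^2/4$, induction on $r$ bounds both $\|\xi\|_{L^q}$ and $\nu_r$ by $2n^{C\varepsilon D}p^{r^2/4}$. ∎

## 7 Random Graphs Are Tame

We prove Lemma 6.2. The failure probabilities below sum to less than $e^{-\Lambda^2}$.

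### 7.1 Properties (T1), (T2) and (T4)

For (T1), by averaging it suffices to consider families of size exactly $\lambda=\lambda_{a,b}$. There are at most $(km)^{k\lambda}$ choices. By the Chernoff bound each fails with probability at most $\exp(-\lambda^2p^{ab}/(3k^2))$. Hence (T1) fails with probability at most $e^{-\Lambda^4}$.

For (T2), condition on all edges except those between the blocks of $e$. Then $A_E(\mathcal T)=\sum_bA(b)w_b$, where $w_b\ge0$ and $\sum_b w_b=M:=A_{E-e}(\mathcal T)$. Let $B=\{b:w_b>M/(\Lambda^6m)\}$. By Hoeffding's inequality, the sum outside $B$ exceeds its mean by more than $M/k^2$ with probability at most $\exp(-2\Lambda^2m)$. There are at most $e^{\Lambda m}$ tests, so a union bound applies.

For (T4), choose a matching of $d$ edges in $F$. Condition on all edges of the graph except those between matched blocks. Apply Lemma 2.2 with $\ell=2\lceil\Lambda m\rceil$ and $\zeta=n^{-\varepsilon}$. Using $|\chi|\le A+1$ on the other forced edges gives
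$$w_I\le2^{\tau}\max_{|K|=2|I|,\ E'\subseteq F\cup E}A_{E'}(Q[K]).$$
Take a union bound over the cells and the $2^{km}$ rectangles.

### 7.2 Thin Constraints Contain Few Cliques

Assume (T1). Put $\rho=(1+1/k)p$, $\kappa=\lceil1/\varepsilon\rceil$ and $T=\lceil n^\varepsilon\rceil$.

A set of vertices in one block is *$(L,\theta)$-thin* if it has size at most $L$. A set $B$ of pairs between two blocks is *$(L,\theta)$-thin* if
$$|B|\le L^2\qquad\text{and}\qquad\sum_v\max\{1,\deg_B(v)/L\}^\kappa\le\theta,$$
where $v$ ranges over both blocks. For $\theta\le6n$, all degrees are then at most $2n^\varepsilon L$. Thin constraints are $(L_0,2m)$-thin.

**Claim 7.1.** Let $B$ be $(L,\theta)$-thin with $L\ge n^{2\varepsilon}$ and $\theta\le6n$, and let $a\in\{1,2\}$. Call an $a$-tuple $K$ outside the blocks of $B$ *bad* if the part of $B$ inside $N(K)$ is not $(\rho^aL,(1+1/k)\theta)$-thin. Then there are no $2T$ disjoint bad tuples.

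*Proof.* Let $\lambda=\lambda_{2,2}$, and take any $T$ disjoint $a$-tuples. We show that neither thinness condition fails for all of them.

Let $\mathcal M$ be a family of disjoint $b$-tuples in the blocks of $B$, where $b\le2$. Apply (T1), padding $\mathcal M$ if necessary. On average over any $\lambda$ or more of our tuples $K$, at most
$$(1+1/k)p^{ab}\max\{|\mathcal M|,\lambda\}$$
members of $\mathcal M$ lie in $N(K)$. This settles the case of a vertex set.

A set of pairs is a union of at most $2n^\varepsilon L$ matchings, by König's theorem. The average number of surviving pairs is therefore at most
$$(1+1/k)p^{2a}(L^2+2n^\varepsilon L\lambda)\le(\rho^aL)^2.$$
For each $v$, all but at most $\lambda$ of the tuples leave $v$ with degree at most $\rho^a\max\{L,\deg_B(v)\}$. The average of the new degree sum is therefore at most $\theta(1+\lambda p^{-2\kappa}/T)\le(1+1/k)\theta$. ∎

**Claim 7.2.** Let $L\ge n^{2\varepsilon}p^{-w}$ and $\theta\le6n(1+1/k)^{-w}$. A product of $(L,\theta)$-thin sets on $w$ blocks contains at most
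$$c(w,L):=(n^{3\varepsilon}L)^w\rho^{\binom w2}$$
cliques.

*Proof.* We use induction on $w$, the case $w=0$ being trivial. Let the first factor $B$ occupy $a$ blocks. Take a maximal disjoint family of members of $B$ that are bad for some other factor. By Claim 7.1, its vertex set $W$ has size at most $4Tk$.

The members of $B$ that avoid $W$ lie in at most
$$L^a\,c(w-a,\rho^aL)\le n^{-3\varepsilon}p^{-1}c(w,L)$$
cliques.

Now fix $v\in W$ and ignore its adjacencies. If $a=2$, split its neighbors in $B$ into at most $3n^\varepsilon$ sets of size at most $L$. This shows that the members meeting $W$ lie in at most $3n^\varepsilon|W|\,c(w-1,L)$ cliques. Since $L\rho^{w-1}\ge n^{2\varepsilon}$, this is at most $c(w,L)/2$. ∎

### 7.3 Property (T3)

Let $J$ be the set of the $w\in\{h,h+1\}$ constrained blocks. Let $\Psi_E$ be the maximum of $A_{E[J]}(\mathcal T)$ over products $\mathcal T$ of thin constraints on $J$. For a tuple $K$ on $J$, let $Z_K$ be the average of $A_{E\setminus E[J]}$ over the full tuples containing $K$. Every test constrained on $J$ satisfies
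$$A_E(\mathcal T)\le\Psi_E\max_KZ_K.$$

If $E[J]$ is complete and (T1) holds, then Claim 7.2 gives $\Psi_E\le\psi:=(4n^{3\varepsilon}/\sqrt m)^w$. For general $E$, condition on the graph between the pairs of blocks in $E[J]$. Then $A_{E[J]}$ is the conditional expectation of the function for the complete pattern. Hence
$$\Psi_E\le\psi+p^{-k^2}\Pr[\text{(T1) fails}\mid\text{these edges}].$$
By Markov's inequality and a union bound, $\Psi_E\le2\psi$ for all $E$ and $J$, except with probability $e^{-\Lambda^3}$.

It remains to bound $Z_K$. Let $C$ be the part of the vertex cover outside $J$. Every block outside $C\cup J$ has at most $r$ neighbors, and $mp^r\ge n^{14\varepsilon}$. By the Chernoff bound, except with probability $e^{-\Lambda^3}$, each such block contributes a factor of at most $1+1/k$ for all choices of its neighbors. Thus $Z_K\le eZ'_K$, where $Z'_K$ is the corresponding average over the blocks of $C$ only.

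Expand the $\ell$th moment of $Z'_K$, for $\ell=\lceil\Lambda^3\rceil$, using $\ell$ independent uniform tuples on $C$. A new tuple repeats earlier vertices in a given set $I\subseteq C$ with probability at most $(\ell/m)^{|I|}$. If these are its only repetitions, it repeats at most
$$|I|w+\binom{|I|}2\le(r+1)|I|$$
edges, each of which costs a factor $1/p$. Since $\ell p^{-r-1}\le m$, the moment is at most $2^{r\ell}$. So $Z'_K\le2^{r+1}$ for all $E$ and $K$, except with probability $2^{-\Lambda^3/2}$.

Finally, $m^{-h/2}\le p^{r^2/4}$. This proves (T3) and Lemma 6.2. ∎

## 8 Cliques of Size $n^{1-\varepsilon}$ Are Hard

We prove Theorem 3.2(a) with the same measure and new parameters. We can no longer afford a factor $k$ for each vertex of a pattern. We therefore sum over all placements of a pattern before taking absolute values.

Fix $0<\varepsilon<1$, and let $\beta>0$ be small in terms of $\varepsilon$. Put $r=\lfloor\beta D\rfloor$ and $Z=n^{2\beta}$. Since $p\le1/2$, we have $2^r\le p^{-r}\le Z$. Constants in $Z^{O(\cdot)}$ are absolute, and polylogarithmic factors are at most $Z$. We assume $r\ge1$, since otherwise $\mu=1$ already gives $\operatorname{cs}(G)\ge n^2/5$. All blocks have size $n$.

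### 8.1 Expanding Around a Fixed Tuple

Let $Q$ be a rectangle that fixes a tuple $K$ on a set $J$ of at most $50r$ blocks. For $L\subseteq J$ define
$$\kappa_L(H)=\sum_{L\subseteq M\subseteq J}(-1)^{|M\setminus L|}\,1[\tau(H-M)+2|M|\le r].$$
This depends only on $H-L$, and $\sum_L\kappa_L(H)=1[\tau(H)\le r]$. Call a vertex outside $J$ *pendant* if it is isolated in $H-J$ but not in $H-L$.

**Lemma 8.1.** If $\kappa_L(H)\ne0$, then $\tau(H-J)\le r$ and there are at most $|J\setminus L|$ pendant vertices. If moreover $L\ne J$, then $\tau(H-J)>r-2|J|$.

*Proof.* The quantity $\tau(H-M)+2|M|$ is non-decreasing in $M$. If $\tau(H-J)>r$, all the indicators are zero. If $\tau(H-J)\le r-2|J|$, all are one, and the sum vanishes for $L\neq J$.

For the pendant vertices we use a crown, as in [7]. If there are too many, take a minimal set $X$ of them whose set $Y$ of neighbors in $H-L$ is smaller than $X$. Then $Y$ is nonempty, and by Hall's theorem it can be matched into $X$. Hence $\tau(H-M)+2|M|$ is unchanged when $M$ is replaced by $M\cup Y$. The alternating sum therefore vanishes. ∎

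Fix $L$, and put $U_i=V_i\cap N(K_L)$ for $i\notin J$. Call $L$ *live* if every $Q_i\cap U_i$ is nonempty. In that case let $\bar\pi_i$ and $\pi_i$ be the uniform distributions on $U_i$ and $Q_i\cap U_i$, and put
$$\delta_i=1-|Q_i\cap U_i|/|U_i|,\qquad T=1+\sum_i\delta_i .$$
Summing over the pattern edges at $L$ gives
$$\mu_r(Q)=\sum_{L\text{ live}}M_L\Sigma_L,\qquad\Sigma_L=\sum_{H\text{ on }[k]\setminus L}\kappa_L(H)\,\mathbb E_{t_i\sim\pi_i}\chi_H(t),\tag{8.1}$$
with $t_J=K$. The weight is
$$M_L=n^{-|J|}A_{E_L}(K)\prod_{i\notin J}\frac{|Q_i\cap U_i|}{np^{|L|}},$$
where $E_L$ consists of the pairs in $J$ that meet $L$.

There are $e^{O(\log^2n)}$ choices of $K$ and $L$. Apply the Chernoff bound to each $|U_i|$ and to their sum. A.a.s. all choices then satisfy $|U_i|\ge np^{|L|}/2$ and $\prod_i|U_i|/(np^{|L|})\le2$. Consequently,
$$0\le M_L\le2(Z^{O(1)}/n)^{|J|}e^{1-T}.\tag{8.2}$$

### 8.2 Balanced Rectangles

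A tuple $B$ is *admissible* if it consists of a subset of $K$ together with between 1 and $r$ vertices outside the blocks of $J$. Put $\psi_B(x)=\prod_{b\in B}\chi(b,x)$, with $\psi_B=0$ on blocks that meet $B$. Given the edges at $K$, the values $\psi_B(x)$ outside the blocks of $J$ are independent, have mean zero, and are bounded by $Z^{O(1)}$.

Let $\lambda=\lceil n^{\varepsilon/4}\rceil$. Hoeffding's inequality shows that a.a.s., for all $K$, $L$ and $B$,
$$|\bar\pi_i(\psi_B)|\le Z^{O(1)}n^{-1/2},\qquad\Big|\sum_i\bar\pi_i(\psi_B)\Big|\le Z^{O(1)}n^{-\varepsilon/2}.\tag{8.3}$$
It also shows that a.a.s.
$$\mathbb E_B\,|\mathbb E_{x\in X}\psi_B(x)|\le Z^{O(1)}\lambda^{-1/2}\tag{8.4}$$
whenever $B$ ranges over $\lambda$ admissible tuples that are disjoint outside $K$, and $X$ is a set of at least $\lambda$ vertices in one block outside $J$. For (8.4), reduce to $|X|=\lambda$ by convexity. Then take a union bound over the $e^{O(\lambda\log^2n)}$ choices of tuples, signs and $X$.

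Call $Q$ *balanced* if, for every live $L$, all the sets $Q_i\cap U_i$ have size at least $n^{2/3}/2$ and
$$\sum_i|(\pi_i-\bar\pi_i)(\psi_B)|\le n^{-\varepsilon/9}\,T\tag{8.5}$$
for all admissible $B$ that consist of vertices of $Q$.

**Lemma 8.2.** Every $Q$ can be made balanced by deleting at most $n^{3/4}$ vertices outside $K$.

*Proof.* While some live $L$ has a set $Q_i\cap U_i$ of size less than $n^{2/3}$, delete that set. This happens at most $2^{|J|}$ times.

Now fix a live $L$. We have $\pi_i-\bar\pi_i=\delta_i(\pi_i-\pi_i')$, where $\pi_i'$ is uniform on $U_i\setminus Q_i$. Use (8.4) when this last set has at least $\lambda$ vertices, and $\delta_i\le Z^{O(1)}\lambda/n$ otherwise. The average of the left side of (8.5) over $\lambda$ tuples disjoint outside $K$ is then at most
$$Z^{O(1)}(\lambda^{-1/2}T+k\lambda/n)\le\tfrac12n^{-\varepsilon/9}T.$$
So a maximal such family of tuples exceeding $\frac12n^{-\varepsilon/9}T$ has fewer than $\lambda$ members.

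Delete their vertices outside $K$, for all $L$ at once. These $Z^{O(1)}\lambda$ deletions change the left side of (8.5) by at most $Z^{O(1)}\lambda n^{-2/3}$, and they do not decrease $T$. ∎

### 8.3 The Measure of a Balanced Rectangle

Let $c=\varepsilon^2/20000$ and $g=|J\setminus L|$. Let $\Sigma_{L,v}$ be the part of $\Sigma_L$ that comes from patterns with exactly $v$ non-isolated vertices outside $J$.

**Lemma 8.3.** A.a.s., for all balanced $Q$, all live $L$ and all $v$ with $v+g\ge1$,
$$|\Sigma_{L,v}|\le e^{T/\log^3n}\,n^{g/100-cv/2}.$$

*Proof.* A *shape* is a graph $\Gamma$ on $(J\setminus L)\sqcup[v]$ in which no vertex of $[v]$ is isolated. Let $Y_\Gamma$ be the sum of $\mathbb E_\pi\chi_\Gamma$ over all injections of $[v]$ into the blocks outside $J$. Then
$$\Sigma_{L,v}=\sum_\Gamma\kappa_L(\Gamma)\,Y_\Gamma/v!.$$
Put $\tau=\tau(\Gamma-J)$. By Lemma 8.1 we may assume that $\tau\le r$ and that there are at most $g$ pendant vertices. The number of such shapes is $Z^{O(v+g)}$, and $|\kappa_L|$ and $|\chi_\Gamma|$ obey the same bound. Since $\beta$ is small, it suffices to prove
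$$|Y_\Gamma|/v!\le e^{T/\log^3n}Z^{O(v+g)}n^{g/200-cv}.\tag{8.6}$$

*Case 1: $v\ge100(\tau+g)/\varepsilon$.* Fix the blocks and the vertices assigned to a minimum vertex cover of $\Gamma-J$ and to the pendant vertices. This costs a factor of at most $n^{\tau+g}$.

Each remaining vertex has an admissible neighborhood $B$, from a list of $Z^{O(1)}$ possibilities. If $B$ occurs $v_B$ times, the remaining sum is $\prod_B v_B!$ times the coefficient of $\prod_B z_B^{v_B}$ in
$$\prod_{i\text{ unused}}\Big(1+\sum_Bz_B\pi_i(\psi_B)\Big).$$
Write the $i$th factor as $1+\alpha_i+\alpha_i'$, according to $\pi_i=\bar\pi_i+(\pi_i-\bar\pi_i)$. On the torus $|z_B|=n^{\varepsilon/10}$, the bounds (8.3) and (8.5) give
$$\Big|\sum_i\alpha_i\Big|+\sum_i|\alpha_i|^2=o(1),\qquad 2\sum_i|\alpha_i'|\le T/\log^3n.$$
For $|\alpha|\le1/2$ we have $|1+\alpha+\alpha'|\le\exp(\operatorname{Re}\alpha+|\alpha|^2/2+2|\alpha'|)$. So the product has modulus at most $e^{1+T/\log^3n}$. Cauchy's estimate now gives (8.6), because
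$$n^{\tau+g}\,n^{-\varepsilon(v-\tau-g)/10}\le n^{-\varepsilon v/20}.$$

*Case 2: $v<100(\tau+g)/\varepsilon$.* Here $v=O_\varepsilon(\log n)$. At each vertex of $[v]$, expand $\pi_i=\bar\pi_i+(\pi_i-\bar\pi_i)$. In each of the $2^v$ terms, call a vertex *plain* if it receives $\bar\pi$, and let $\bar v$ be the number of plain vertices.

Summed over the blocks, $\bar\pi$ has mass at most $k$ and atoms at most $Z^{O(1)}/n$. The signed measure $\pi-\bar\pi$ has absolute mass at most $2T$ and atoms at most $2n^{-2/3}$.

Suppose first that $\bar v\ge\tau/100$. Fix the non-plain vertices, at a cost of $(2T)^v$, and condition on the edges at $K_L$. Consider the $\ell$th moment of the remaining sum, for $\ell=2\lceil\log^4n\rceil$. A term vanishes unless every graph vertex chosen for a plain position is chosen at least twice. So at least half of the $\ell\bar v$ choices are repetitions, and the moment is at most
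$$\big(Z^{O(v+g)}(k/n)^{\bar v/2}\big)^\ell.$$
Apply Markov's inequality and a union bound over $K$, $L$, the shapes and the fixed vertices. This bounds the term by $Z^{O(v+g)}T^vn^{-\varepsilon\tau/200}$.

Suppose instead that $\bar v<\tau/100$. The non-plain vertices of $[v]$ then span a matching with $d\ge\tau/4$ edges. Color the blocks randomly with the elements of $[v]$. The term is $v^v$ times the average of its restrictions to injections that respect the colors.

For a fixed coloring, condition on all edges except those between matched color classes. Apply Lemma 2.2 with $\zeta=n^{-1/6}$ and $\ell=2n\lceil T\rceil\lceil\log^2n\rceil$, using
$$w_I\le Z^{O(v+g)}k^{\bar v}(2T)^v(2n^{-2/3})^{2|I|}.$$
The sets $U_i\setminus Q_i$ contain at most $nT$ vertices in total. Hence the failure probability $2^{-\ell}$ allows a union bound over these sets, the colorings, and the other data. The term is at most
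$$Z^{O(v+g)}T^{2v}n^{\bar v-d/6}\le Z^{O(v+g)}T^{2v}n^{-\tau/40}.$$

In both situations (8.6) follows, since $T^{2v}\le Z^{O(v)}e^{T/\log^3n}$ and $\varepsilon(\tau+g)/200\ge cv$. ∎

### 8.4 Proof of Theorem 3.2(a)

Let $Q$ be balanced. If $L\ne J$, then Lemma 8.1 forces $v>r-2|J|$. By (8.2) and Lemma 8.3, these terms of (8.1) have total magnitude at most $n^{-0.9|J|-cr/2}$.

Consider the term $L=J$.

- It vanishes if $K$ is not a clique or if $2|J|>r$.
- It has magnitude $O(e^{-T/2})$ if $T>\log^3n$.
- In the remaining case $\Sigma_J=1+o(1)$, so it is non-negative.

Thus $\mu_r(Q)$ is within $O(n^{-0.9|J|-cr/2})$ of a non-negative number, and this number is zero if $K$ is not a clique.

We also need a crude bound that does not assume balance. By Lemma 4.1, $|\mu_r|$ is pointwise at most a sum of $2^rk^{2r}$ functions $A_E$, each with a vertex cover of size at most $r$. Fix a tuple on the cover. The other blocks contribute a product of normalized common-neighborhood sizes, and this product has expectation 1. By Markov's inequality, a.a.s. all these products are at most $n^{4r}$. Each factor is at least $1/2$, so
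$$|\mu_r(Q)|\le n^{7r}(2Z/n)^{|J|}.\tag{8.7}$$

Now take any rectangle. Start with $K=\emptyset$, or with the non-edge if it is an axiom rectangle. Lemma 8.2 splits it into a balanced rectangle and at most $n^{3/4}$ rectangles that fix one more vertex. Recurse on the latter, stopping when $|J|=50r$.

At most $n^{3i/4}$ pieces have $|J|=i$. The errors on the balanced pieces therefore sum to $O(n^{-cr/2})$. By (8.7), the stopped pieces contribute at most $n^{-r}$ in magnitude. For $Q=\Omega$, the first balanced piece has $T\le2$ and $M_\emptyset=1-o(1)$, so $\mu_r(\Omega)\ge1-o(1)$. Proposition 2.1 gives $\operatorname{cs}(G)\ge n^{\Omega(r)}$. ∎

## 9 Upper Bounds

### 9.1 The Square Root of Exhaustive Search

*Proof of the upper bound in Theorem 3.1.* We use only the first $k_0=\lceil D\rceil+2$ blocks. The expected number of cliques on the first $i$ blocks is $n^{i(D+1-i)/D}$. So a.a.s. there are at most $M=n^{D/4+3}$ such cliques for each $i$, and none for $i=k_0$.

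Let $C_i$ be the sum of the monomials $\prod_{v\in K}x_v$ over these cliques. Assign each failed extension of a clique to one of its non-edges. This gives
$$C_iy_{i+1}=C_{i+1}+\sum_{uv\notin G}x_ux_vP_{i,uv},$$
where each $P_{i,uv}$ is a sum of at most $M$ distinct multilinear monomials. Telescoping,
$$1=\sum_{i<k_0}\Big(\sum_{uv\notin G}x_ux_vP_{i,uv}-C_i(y_{i+1}-1)\Big).\tag{9.1}$$

We compress the multipliers with random signs, as in Littlewood's inequality. Put $\omega=\prod_{i\le k_0}2^{1-y_i}$. Let $R$ be a uniformly random set of vertices of the $k_0$ blocks, and let $\sigma_R$ be $-1$ on $R$ and $1$ elsewhere. Every multilinear polynomial $P$ in the $x_v$ satisfies
$$\omega P\equiv2^{k_0}\,\mathbb E_R\Big[P(\sigma_R)\prod_{v\in R}\bar x_v\Big].$$
Indeed, for a monomial the expectation factors over the vertices. Those in the monomial contribute $x_v/2$, and the others contribute $2^{-x_v}$.

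For each multiplier $P$ in (9.1), we have $\mathbb E|P(\sigma_R)|\le(\mathbb EP(\sigma_R)^2)^{1/2}\le\sqrt M$. Multiplying (9.1) by $\omega$ thus expresses $\omega$ as a combination of axioms with coefficient size $2^{k_0}n^{O(1)}\sqrt M$.

It remains to derive $1-\omega$. We have
$$1-\omega=\sum_{i\le k_0}(y_i-1)\Big(\int_{1/2}^1z^{y_i-2}\,dz\Big)\prod_{i'<i}2^{1-y_{i'}} .$$
For $0<z\le1$, the polynomial $z^{y_i}\equiv\prod_{v\in V_i}(z+(1-z)\bar x_v)$ has non-negative coefficients that sum to 1. So the coefficients of each multiplier sum to at most $2^{k_0}$.

Adding the two derivations and changing sign gives a Nullstellensatz refutation of coefficient size $2^Dn^{D/8+O(1)}$. ∎

### 9.2 Large Cliques Are Easier

O'Donnell and Schramm [12] showed that Sherali-Adams can imitate spectral certificates. The following refutation is in that spirit, and it uses the variables $\bar x_v$ to keep the size small.

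*Proof of Theorem 3.2(b).* By ignoring blocks we may assume $k=\lceil n\log^3n\rceil$. Put
$$\ell=2\lceil2\log n/\log\log n\rceil,\qquad s=\lceil\ell(4n)^{2/\ell}\rceil=O(\log^{3/2}n).$$
For $i\le s$ and a vertex $u$ outside the first $s$ blocks, define
$$M^+_{u,i}=\prod_{v\in V_i\setminus N(u)}\bar x_v,\qquad M^-_{u,i}=\prod_{v\in V_i\cap N(u)}\bar x_v,\qquad z_{u,i}=\sum_{v\in V_i}\chi(u,v)x_v .$$

Call an equation *cheap* if, after multiplication by any monomial, both of its inequalities have derivations of coefficient size $n^{O(1)}$. Dropping the indices, the following equations are cheap.

- $M^\pm z=\pm M^\pm$ and $M^+M^-=0$. These are multiples of the block axiom.
- $x_uM^+=x_u$. This is a telescoping sum of multiples of edge axioms.
- $(1-M^+)(1-M^-)=0$. The left side is a sum of at most $n^2$ monomials $M$, each containing two variables $x_v,x_w$ of block $i$. For these, $-M\equiv-M(y_i-1)+M(y_i-x_v-x_w)$, and the last term has non-negative coefficients.

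It follows that $M^++M^-=1$ and $z^2=1$ are cheap as well.

Let $S_u=\frac1s\sum_iz_{u,i}$. Rewriting with these equations derives
$$S_u^\ell=\sum_{\sigma\in\{\pm1\}^s}\Big(\frac1s\sum_i\sigma_i\Big)^\ell\prod_iM_{u,i}^{\sigma_i}\ \ge\ x_u\prod_iM^+_{u,i}=x_u .$$
Summing over $u$ gives $\sum_uS_u^\ell\ge k-s$.

On the other hand, expand $S_u^\ell$ and cancel squares. This writes $\sum_uS_u^\ell$ as an average of expressions $\sum_u\prod_{i\in I}z_{u,i}$ with $|I|\le\ell$. The empty set has weight at most $(\ell/s)^{\ell/2}\le1/(4n)$, so it contributes at most $k/4$.

For $I\ne\emptyset$, the expression is $\sum_Kc_K\prod_{v\in K}x_v$, summed over the tuples $K$ on $I$. Each $c_K$ is a sum of at most $nk$ independent signs. So a.a.s. all of them satisfy
$$c_K\le\sqrt{4nk\ell\ln(ns)}\le k/4.$$
The block axioms give $\sum_K\prod_{v\in K}x_v=1$. We thus derive $\sum_uS_u^\ell\le k/2$, a contradiction. The total coefficient size is $n^{O(\ell)}2^{O(s)}=n^{O(\log n/\log\log n)}$. ∎

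## 10 Concluding Remarks

Theorem 3.1 settles the exponent for coefficient size, but the refutation that attains it has very many monomials. With polynomially bounded coefficients, the least number of monomials lies between $n^{(1/8-o(1))D}$ and $n^{D/4+O(1)}$. We do not know its exponent. With unrestricted coefficients, the question of [10] whether $n^{\Omega(D)}$ monomials are needed on random graphs is not answered here.

We also do not know the best constant when $k=n^\gamma$ for fixed $0<\gamma<1$. At $p=1/2$, our results show that it tends to $1/8$ as $\gamma\to0$, is positive for every $\gamma<1$, and is zero for every $\gamma>1$.

## References

1. K. Ahn, D. Medarametla, A. Potechin. Graph matrices: norm bounds and applications. arXiv:1604.03423.
2. A. Atserias. Hard clique formulas for resolution. arXiv:2601.12503.
3. A. Atserias, I. Bonacina, S. F. de Rezende, M. Lauria, J. Nordström, A. Razborov. Clique is hard on average for regular resolution. *J. ACM*, 2021.
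4. B. Barak, S. Hopkins, J. Kelner, P. Kothari, A. Moitra, A. Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. FOCS 2016.
5. O. Beyersdorff, N. Galesi, M. Lauria. Parameterized complexity of DPLL search procedures. *ACM Trans. Comput. Log.*, 2013.
6. Y. Brise, B. Gärtner. Clarkson's algorithm for violator spaces. *Comput. Geom.*, 2011.
7. B. Chor, M. Fellows, D. Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. WG 2004.
8. S. F. de Rezende, D. Engström, Y. Ghannane, D. A. Janett, A. Riazanov. Average-case hardness of binary-encoded clique in proof and communication complexity. ICALP 2026; arXiv:2605.10941.
9. S. F. de Rezende, D. Engström, Y. Ghannane, K. Risse. Superpolynomial length lower bounds for tree-like semantic proof systems with bounded line size. arXiv:2604.28172.
10. S. F. de Rezende, A. Potechin, K. Risse. Clique is hard on average for Sherali-Adams with bounded coefficients. arXiv:2404.16722; preliminary version in FOCS 2023.
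11. J. H. Kim, V. H. Vu. Concentration of multivariate polynomials and its applications. *Combinatorica*, 2000.
12. R. O'Donnell, T. Schramm. Sherali-Adams strikes back. *Theory of Computing*, 2021.
13. A. Potechin, A. Zhang. Bounds on the total coefficient size of Nullstellensatz proofs of the pigeonhole principle and the ordering principle. arXiv:2205.03577.
14. B. Rossman. On the constant-depth complexity of $k$-clique. STOC 2008.
15. B. Rossman. The monotone complexity of $k$-clique on random graphs. FOCS 2010.
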